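\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\df}{\dot f}
\newcommand{\ddf}{\ddot f}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Every non-constant analytic racket makes a bouncing ball chaotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ball falls under gravity and bounces elastically on a racket whose height is a periodic function $f$. We prove that if $f$ is real analytic and not constant, then the dynamics has positive topological entropy at all large velocities. For $f$ of class $C^2$ we prove that the velocity can grow linearly if and only if an associated standard map has no invariant curves, and that in this case it can follow any large, slowly varying profile. These results improve the two parts of a theorem of Mar\`o. The first is obtained by continuing an unsplit separatrix in a time delay until it reaches a grazing impact.
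\end{abstract}
\maketitle

\section{Introduction}

We study a ball that moves on a vertical line under a constant gravity $g$ and is reflected elastically by an infinitely heavy racket of height $f(t)=f(t+1)$. We ask for which $f$ the dynamics is chaotic, and for which $f$ the ball can gain an arbitrary amount of energy.

Pustyl'nikov \cite{pust} found motions with unbounded velocity when $\max\df\ge g/2$. Chaotic dynamics for large $\df$ was obtained in \cite{maro15}; see also \cite{rt}. Mar\`o \cite{maro20} then proved the following. Let $f\in C^3$, $m=\min\ddf$, $M=\max\ddf$, and suppose that
\begin{equation}\label{maro}
m<-\frac{g}{1+\sqrt{1+g/M}} .
\end{equation}
Then there are motions whose velocity varies by more than any given amount, and there are compact invariant sets with positive topological entropy. Later he lowered Pustyl'nikov's bound to $g/4$ and found unbounded motions for a special family of trigonometric polynomials below that bound \cite{maro22}. The method of \cite{maro20} has recently been applied to the Fermi--Ulam model and the breathing circle billiard by Lamas and Mar\`o \cite{lm}. All these results require some derivative of the forcing to exceed a threshold.

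Our first result is that no threshold is needed for chaos: \emph{every} non-constant analytic $f$ gives positive entropy (Theorem \ref{thA}). Thus the racket at rest is the only analytic racket with zero entropy. For comparison, in analytic convex billiards positive entropy is known for an open and dense set of tables \cite{bfls}.

Diffusion cannot hold for every $f$, since KAM theory bounds all motions when $f$ is analytic and small (see \cite{maro22}). Our second result gives a necessary and sufficient condition for linear growth of the velocity (Theorem \ref{thB}). This condition is implied by \eqref{maro}. So under \eqref{maro} there are escaping and oscillatory motions, while \cite{maro20} provides large finite variations.

The proof of the first result goes as follows. Motions with flight times close to an integer $k$ solve a difference equation that depends analytically on $1/k$. If the entropy vanishes for infinitely many $k$, a certain separatrix does not split for any large real $k$. For real $k$ the equation describes a racket whose clock stops for a time $k$ during each flight. We decrease $k$ and show that the separatrix survives until one of its orbits grazes the racket. The square root singularity of a grazing impact then contradicts analyticity.

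Several ingredients have earlier sources. Analytic continuation in a parameter is used for invariant curves of periodic points in \cite{ams,fs}, and persistent saddle connections are excluded for lemon billiards in \cite{jz}. For entire maps, connections between hyperbolic saddles are excluded by a theorem of Ushiki \cite{ushiki}, which does not cover general analytic $f$. That a topological crossing of separatrices gives entropy is due to Burns and Weiss \cite{bw} in the hyperbolic case; we include a proof that allows degenerate fixed points. We also use Angenent's crossing numbers \cite{ang88} and the relation between impacts and dual billiards described by Boyland \cite{boyland}. The second result rests on Angenent's method of sub- and supersolutions \cite{ang90}, which was brought to this model in \cite{maro15}. Its counterpart for twist maps of the torus is due to Addas-Zanata \cite{az}.

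Section \ref{s2} contains the statements. In Section \ref{s3} we show that a separatrix either produces chaos or does not split at all. In Section \ref{s4} we exclude the second alternative. The theorems are proved in Section \ref{s5}, and Section \ref{s6} lists what remains open.

\section{Statement of the problem and main results}\label{s2}

Let $\TT=\RR/\ZZ$ and $f\in C^2(\TT)$, and let $\|\cdot\|$ be the sup norm. Denote by $t_n$ the impact times and by $v_n$ the velocity relative to the racket just after the $n$-th impact. With $f[t,\bar t]=(f(\bar t)-f(t))/(\bar t-t)$, free fall and elastic reflection give
\begin{equation}\label{tennis}
\begin{aligned}
v_n&=\tfrac g2(t_{n+1}-t_n)+f[t_n,t_{n+1}]-\df(t_n),\\
v_{n+1}&=\tfrac g2(t_{n+1}-t_n)-f[t_n,t_{n+1}]+\df(t_{n+1}).
\end{aligned}
\end{equation}
For large $v_n$ these equations define an embedding $\Psi(t_n,v_n)=(t_{n+1},v_{n+1})$ of a half cylinder, called the Tennis Map in \cite{maro20}. A solution of \eqref{tennis} with $t_{n+1}-t_n>8\|\df\|/g$ is a true bouncing motion. Indeed, $f$ differs from its chord by at most $2\|\df\|\min(t-t_n,t_{n+1}-t)$, so the ball stays above the racket between impacts.

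\begin{theorem}\label{thA}
Let $f$ be real analytic, $1$-periodic and not constant. There is $C>0$ such that, for every sufficiently large integer $k$, the strip $\{|v-gk/2|\le C\}$ contains a compact $\Psi$-invariant set on which $\Psi$ has positive topological entropy.
\end{theorem}

The second theorem involves the generalized standard map of $\TT\times\RR$,
\[
S(t,\tau)=\Big(t+\tau,\ \tau+\tfrac4g\df(t+\tau)\Big).
\]
Invariant curves are always understood to be homotopically non-trivial.

\begin{theorem}\label{thB}
For $f\in C^2(\TT)$ the following are equivalent.
\begin{itemize}
\item[(i)] $S$ has no invariant curves.
\item[(ii)] There are $\lambda,W>0$ such that, for every sequence $(w_n)_{n\in\ZZ}$ with $w_n\ge W$ and $|w_{n+1}-w_n|\le\lambda$, some bouncing motion satisfies
\[
|v_n-w_n|\le 2g+2\|\df\|\qquad\text{for all }n\in\ZZ .
\]
\item[(iii)] Some bouncing motion satisfies $\limsup_{n\to+\infty}v_n/n>0$.
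\end{itemize}
They imply the conclusion of Theorem \ref{thA}, with a lower bound on the entropy independent of $k$. They hold whenever \eqref{maro} does, and in particular if $m<-g/2$.
\end{theorem}

\begin{remark}
By (ii) there are motions with $v_n=\alpha n+O(1)$ as $n\to+\infty$ for every $\alpha\in(0,\lambda]$. There are also motions with $\liminf v_n<\limsup v_n=\infty$.
\end{remark}

\begin{remark}
For $f=A\cos2\pi t$, the map $S$ is the standard map with parameter $\kappa=16\pi^2|A|/g$. Condition \eqref{maro} reads $\kappa>4/3$, and $\max\df\ge g/4$ reads $\kappa\ge2\pi$. Theorem \ref{thA} gives chaos for all $\kappa>0$. Theorem \ref{thB} and the computer-assisted result of \cite{mp} give linear acceleration for $\kappa>63/64$.
\end{remark}

\section{The impact equation and splitting of separatrices}\label{s3}

Dividing $f$ and $v$ by $g$, we assume from now on that $g=1$. For a real parameter $k$ put $\delta=\bar x-x$, $\tau=k+\delta$ and
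\[
v^+(x,\bar x)=\frac\tau2+\frac{f(\bar x)-f(x)}\tau-\df(x),\qquad
v^-(x,\bar x)=\frac\tau2-\frac{f(\bar x)-f(x)}\tau+\df(\bar x).
\]
We will use the identities
\begin{equation}\label{der}
\begin{aligned}
\partial_{\bar x}v^+&=v^-/\tau,&\partial_xv^+&=v^+/\tau-1-\ddf(x),\\
\partial_xv^-&=-v^+/\tau,\qquad&\partial_{\bar x}v^-&=1+\ddf(\bar x)-v^-/\tau .
\end{aligned}
\end{equation}
The \emph{impact equation} is
\begin{equation}\label{imp}
v^-(x_{n-1},x_n)=v^+(x_n,x_{n+1}).
\end{equation}
We call the common value $v_n$ and write $\tau_n=k+x_{n+1}-x_n$. If $k$ is an integer, \eqref{imp} is \eqref{tennis} for $t_n=x_n+nk$. With $\eps=1/k$ and $\Delta^2x_n=x_{n+1}-2x_n+x_{n-1}$, it becomes
\begin{equation}\label{rec}
\Delta^2x_n=4\df(x_n)-2Q(x_{n-1},x_n)-2Q(x_n,x_{n+1}),\qquad
Q=\frac{\eps(f(\bar x)-f(x))}{1+\eps\delta}.
\end{equation}
This makes sense for $\eps\le0$ too, and for $\eps=0$ it describes the orbits of $S$. It is invariant under $(n,\eps)\mapsto(-n,-\eps)$. Its constant solutions are the critical points of $f$.

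A rescaling of the generating function in \cite{ko,maro20} is
\[
h(x,\bar x)=\frac{\delta^2}8+\frac{\eps\delta^3}{24}+\frac{1+\eps\delta}2\big(f(x)+f(\bar x)\big)
-\frac{\eps^2(f(\bar x)-f(x))^2}{2(1+\eps\delta)}+\eps\int_x^{\bar x}\Big(\frac{\df^2}2-f\Big).
\]
It satisfies $h(x,x)=f(x)$ and, for $\eps\ne0$,
\[
-\partial_1h=\eps\big((v^+)^2/2-k^2/8\big),\qquad \partial_2h=\eps\big((v^-)^2/2-k^2/8\big).
\]
Put $y_n=-\partial_1h(x_n,x_{n+1})=\partial_2h(x_{n-1},x_n)$. On any bounded set and for small $|\eps|$, equation \eqref{rec} defines an embedding $T_\eps(x_n,y_n)=(x_{n+1},y_{n+1})$ with $\bar y\,d\bar x-y\,dx=dh$. The map $T_0$ is a diffeomorphism of $\RR^2$.

We recall the basic lemma on monotone recurrences \cite{ang90}. Let $\mathcal E(x_{n-1},x_n,x_{n+1})$ be continuous and increasing in its first and third variables. A subsolution satisfies $\mathcal E\ge0$ at all interior indices, and a supersolution satisfies $\mathcal E\le0$.

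\begin{lemma}\label{perron}
If $\underline x\le\overline x$ are a sub- and a supersolution, there is a solution of $\mathcal E=0$ between them. It can be chosen equal to $\underline x$ at the endpoints of the index interval, if there are any.
\end{lemma}

\begin{proof}
The supremum $x$ of all subsolutions between $\underline x$ and $\overline x$ with these boundary values is a subsolution. If $\mathcal E>0$ at some $n$, then $x_n<\overline x_n$, and $x_n$ could be increased.
\end{proof}

In the rest of this section and in Section \ref{s4}, $f$ is analytic and not constant. Fix a local maximum $p$ and the adjacent critical points $a<p<c$. After reversing time if necessary, we have $f(a)\le f(c)$. Let $b\in[a,p)$ satisfy $f(b)=f(c)$. For small $\rho>0$ let $I=(c-\rho,c)$. There are two cases.
\begin{itemize}
\item \emph{Homoclinic case}, $b>a$. We put $c'=c$ and $I'=I$.
\item \emph{Heteroclinic case}, $b=a$. We put $c'=a$ and $I'=(a,a+\rho)$.
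\end{itemize}
Fix $k_1>0$ such that $\df<-k_1$ on some closed interval of length $2k_1$ in $(p,c)$. We only consider $|\eps|\le1/k_1$. We take $\rho$ so small that $\tau>0$ and $v^\pm\ge k_1/4$ on $I\times I$ and $I'\times I'$ when $k\ge k_1$.

The critical points may be degenerate, so we construct the local separatrices directly.

\begin{lemma}\label{local}
The following holds for small $\rho$, and also with $(c',I')$ in place of $(c,I)$.
\begin{itemize}
\item[(a)] For $z\in I$ there is a unique solution $(x_n)_{n\ge0}$ of \eqref{rec} in $I$ with $x_0=z$. It tends to $c$ strictly monotonically. Each $x_n$ is strictly increasing in $z$ and analytic in $(z,\eps)$, and $\partial_zx_n,\partial_\eps x_n\to0$. The same holds for solutions $(x_n)_{n\le0}$.
\item[(b)] For $z',z\in I$ and $N\ge2$ there is a unique solution $(x_0,\dots,x_N)$ in $I$ with $x_0=z'$ and $x_N=z$. It depends continuously on $(z',z)$. As $N\to\infty$, $x_1$ and $x_{N-1}$ converge, locally uniformly in $(z',z)$, to the corresponding entries of the solutions in (a).
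\item[(c)] Every solution $(x_n)_{n\in\ZZ}$ in $\overline I$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
For $\sigma_n=|x_n-c|$ the equation reads
\[
\Delta^2\sigma_n=A\sigma_n^r+R(\sigma_{n-1},\sigma_n,\sigma_{n+1},\eps),
\]
where $A>0$, $r\ge1$, and $R$ is analytic and vanishes to order $r+1$ in the $\sigma$'s. For small $\rho$, a solution in $[0,\rho]$ therefore has $\sigma_{n\pm1}\le C\sigma_n$ at interior indices, with $C$ independent of $\rho$. Hence $\Delta^2\sigma_n\ge\frac A2\sigma_n^r$, and a solution vanishing at an interior index vanishes identically. Convexity gives (c). It also shows that a positive solution on a half line decreases strictly to $0$.

Existence follows from Lemma \ref{perron}, since $0$ is a solution and $\rho$ is a supersolution. Let $\sigma,\tilde\sigma$ be positive solutions and $\mu_n=\max(\sigma_n,\tilde\sigma_n)$. Their difference $\eta$ satisfies
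\[
-\alpha_n\eta_{n+1}+\gamma_n\eta_n-\beta_n\eta_{n-1}=0,\qquad
\alpha_n,\beta_n>0,\quad\gamma_n-\alpha_n-\beta_n\ge A\mu_n^{r-1}-O(\mu_n^r)>0 .
\]
The maximum principle gives uniqueness and strict monotonicity in $z$. Uniqueness and compactness give the continuity and the convergence in (b).

It remains to prove the analytic dependence. If $r=1$, the fixed point is hyperbolic and this is the analytic stable manifold theorem with parameters. Let $r\ge2$, and let $\mathcal L$ be the linearization at $\sigma$ of $-\Delta^2\sigma_n+A\sigma_n^r+R$. It also satisfies the maximum principle, and
\[
(\mathcal L\sigma)_n=(r-1)A\sigma_n^r+O(\sigma_n^{r+1})\ge\tfrac A2\sigma_n^r .
\]
Use multiples of $\sigma$ as barriers on finite intervals and pass to the limit. This shows that $\eta\mapsto(\eta_0,\mathcal L\eta)$ is an isomorphism between the weighted sup norm spaces
\[
\{\eta:\ \eta_n=O(\sigma_n),\ \Delta^2\eta_n=O(\sigma_n^r)\}\quad\text{and}\quad\RR\times\{\phi:\ \phi_n=O(\sigma_n^r)\}.
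\]
The equation for $\sigma+\eta$ is analytic between these spaces, so the implicit function theorem applies. Since $\sigma_n\to0$, the derivatives tend to $0$. The case $n\le0$ follows by symmetry.
\end{proof}

By (a), $c$ has a local unstable curve $y=P^u(x,\eps)$ over $I$, and $c'$ has a local stable curve $y=P^s(x,\eps)$ over $I'$. Their iterates form branches $W^u$ and $W^s$, which are injectively immersed analytic curves.

Fix $z_0\in I$ and let $(x_n)_{n\le0}$ be the solution in (a) with $x_0=z_0$. For $\theta\in[-1,0]$, let $\gamma_\eps(\theta)$ be the point of the local unstable curve with abscissa $x_0+\theta(x_0-x_{-1})$. Extend $\gamma_\eps=(X,Y)$ by $\gamma_\eps(\theta+1)=T_\eps\gamma_\eps(\theta)$ as far as $T_\eps$ is defined. Then $X$ is strictly decreasing for $\theta\le0$, and the solutions on $W^u$ are $x_n=X(\theta+n)$. We have
\begin{equation}\label{area}
\int_\theta^{\theta+1}Y\,dX=h\big(X(\theta),X(\theta+1)\big)-f(c).
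\end{equation}
Indeed, the difference of the two sides is constant by exactness, and it tends to $0$ as $\theta\to-\infty$. Since $f(c')=f(c)$, the same identity holds on $W^s$.

\begin{lemma}\label{orbits}
Let $\eps=0$. In the heteroclinic case, $W^u\cap W^s$ contains a strictly decreasing solution. In the homoclinic case, $W^u\cap W^s$ contains a solution that first decreases and then increases. Moreover, in that case $W^u$ contains a solution that decreases for $n\le0$ and has $x_0=b\le x_1$.
\end{lemma}

\begin{proof}
Minimize the sum of non-negative terms
\[
\sum_n\Big(\tfrac18(x_{n+1}-x_n)^2+f(x_n)-f(c)\Big)
\]
over sequences in $[b,c]$ going from $c$ to $b$. Deleting the entries in $(b,c)$ that are not smaller than all earlier ones does not increase the sum, so we may restrict to monotone sequences. Normalize the index at which $p$ is passed. Since $f>f(c)$ on $(b,c)$, Fatou's lemma gives a minimizer. It is strictly decreasing and solves \eqref{rec} as long as it lies in $(b,c)$.

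The minimizer never equals $c$: if $x_n=c>x_{n+1}$, lowering $x_n$ would decrease the sum. If it first reaches $b$ at $n=0$, raising $x_0$ shows that
\[
b-x_{-1}+4\df(b)\ge0 .
\]
In the heteroclinic case $\df(b)=0$, so $b$ is never reached and we are done.

In the homoclinic case $\df(b)>0$, so no solution converges to $b$, and $b$ is reached. The inequality says that the solution continuing $(x_n)_{n\le0}$ has $x_1\ge x_0$. Hence $X(\theta+1)-X(\theta)$ has a first zero. The corresponding solution decreases for $n\le0$ and has $x_1=x_0$, so that $x_{1-n}=x_n$ for all $n$.
\end{proof}

We say that $W^u$ \emph{crosses} $W^s$ if it passes from one side of $W^s$ to the other at an isolated intersection. Then, for some $\ell$ and some small rectangle $B\subset I\times I'$, the map
\[
H(z,z')=T_\eps^\ell(z,P^u(z))-(z',P^s(z'))
\]
has no zeros on $\partial B$ and has degree $\pm1$. Crossings therefore persist under small changes of $\eps$.

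\begin{lemma}\label{horse}
Let $|\eps|$ be small and suppose that $W^u$ crosses $W^s$ for both parameters $\pm\eps$. Then $T_\eps$ has a compact invariant set with positive entropy. This set lies near the closures of the crossing orbits and of their time reversals.
\end{lemma}

\begin{proof}
Consider the homoclinic case. Take a cyclic list of integers $N_1,\dots,N_q\ge N$. We look for a periodic orbit made of excursions of $\ell$ steps from $z_i$ to $z_i'$, with $(z_i,z_i')\in B$. They are joined by the solutions of Lemma \ref{local}(b) going from $z_i'$ to $z_{i+1}$ in $N_i$ steps. The matching conditions are
\[
T_\eps^\ell\big(z_i,P^u(z_i)+o(1)\big)-\big(z_i',P^s(z_i')+o(1)\big)=0,\qquad i=1,\dots,q .
\]
The errors are continuous on $B^q$ and tend to $0$ as $N\to\infty$, uniformly in the list. For large $N$, the linear homotopy to $H\times\dots\times H$ has no zeros on $\partial(B^q)$. So the degree is $\pm1$ and there is a solution.

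By Lemma \ref{local}(c), the crossing orbit lies outside $\overline I$ at some step $\ell_0\in(0,\ell)$. If $B$ is small and $N$ is large, every excursion is at distance at least $\eta>0$ from $I$ at that step. Let $P=N+\ell$ and take $N_i\in\{N,N+P\}$. At the times $\ell_0+jP$ the orbit is either in $I$ or at distance at least $\eta$ from $I$. Every pattern without two consecutive visits to $I$ occurs. So the closure of these periodic orbits has entropy at least $P^{-1}\log\frac{1+\sqrt5}2$.

In the heteroclinic case, reversing the crossing at $-\eps$ gives a crossing from $a$ to $c$ at $\eps$. We use the two crossings alternately, with passages of length $N$ near $a$. The same argument applies, with $P$ the length of a cycle whose two passages have length $N$.
\end{proof}

We say that $W^u$ \emph{closes up at $\eps_0$} if there is $\ell$ such that, for all $\eps$ near $\eps_0$, the map $T_\eps^\ell$ is defined on $\gamma_\eps([-1,0])$ and sends it into the local stable curve. This is an open condition on $\eps_0$.

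\begin{proposition}\label{dich}
Either $W^u$ closes up at $0$, or there is a bounded set in which $T_\eps$ has a compact invariant set of positive entropy for every small $\eps>0$.
\end{proposition}

\begin{proof}
Let $\eps=0$. By Lemma \ref{orbits} there is a point $q\in W^u\cap W^s$. Let $\alpha\subset W^u$ and $\beta\subset W^s$ be the arcs from $q$ to $T_0q$. By \eqref{area}, the closed curve $\Lambda=\alpha-\beta$ satisfies $\int_\Lambda y\,dx=0$.

Suppose that $\alpha\cap\beta$ is finite and contains no crossing. Then the winding number immediately to the left of $\Lambda$ is constant along $\Lambda$. So the winding number takes exactly two consecutive values on the plane, one of which is $0$. This contradicts $\int_\Lambda y\,dx=0$. Hence, if $\alpha\cap\beta$ is finite, there is a crossing. It persists for small $|\eps|$, and Lemma \ref{horse} applies.

If $\alpha\cap\beta$ is infinite, the branches share an arc, and by analyticity the coincidence propagates along $W^u$. It could only stop at a point of $W^u$ that is the limit of an end of $W^s$. Such a limit is a fixed point, and $W^u$ contains none. So, for some $\ell$, the arc $T_0^\ell\gamma_0([-1,0])$ lies in the local stable curve. Write $T_\eps^\ell\gamma_\eps(\theta)=(x_\ell,y_\ell)$ and
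\begin{equation}\label{split}
\Sigma(\theta,\eps)=y_\ell-P^s(x_\ell,\eps),\qquad\theta\in[-1,0].
\end{equation}
This function is analytic. If it vanishes identically, $W^u$ closes up at $0$.

Otherwise $\Sigma=\eps^j\Sigma_j(\theta)+O(\eps^{j+1})$ with $j\ge1$ and $\Sigma_j\not\equiv0$. The function
\[
\mathcal D(x,\bar x)=h(x,\bar x)-f(c)-\int_x^{\bar x}P^s
\]
vanishes, together with its gradient, when $x,\bar x$ are consecutive entries of a stable solution. By \eqref{area},
\[
\int_{-1}^0\Sigma\,\partial_\theta x_\ell\,d\theta=\mathcal D\big(x_\ell|_{\theta=-1},x_\ell|_{\theta=0}\big)=O\big(\Sigma(-1,\eps)^2\big)=O(\eps^{2j}).
\]
At $\eps=0$ we have $\partial_\theta x_\ell\ne0$, so $\Sigma_j$ changes sign. Thus $\Sigma(\cdot,\eps)$ has a zero of odd order for every small $\eps\ne0$. This zero is a crossing, and Lemma \ref{horse} applies again.
\end{proof}

\section{Grazing impacts and destruction of the separatrix}\label{s4}

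This section is devoted to the following result.

\begin{proposition}\label{main}
If $\ddf\ge-1/2$, then $W^u$ does not close up at $0$.
\end{proposition}

We first extend $T_\eps$ to all $k=1/\eps\ge k_1$. By \eqref{der},
\[
\partial_{\bar x}(\tau v^-)=\tau(1+\ddf(\bar x)),\qquad\partial_x(\tau v^+)=-\tau(1+\ddf(x)).
\]
So, for fixed $x$, the conditions $\tau>0$, $v^-\ge0$ define an interval of values of $\bar x$, on which $v^+$ is strictly increasing. For fixed $\bar x$, the conditions $\tau>0$, $v^+\ge0$ define an interval of values of $x$, on which $v^-$ is strictly decreasing. Consequently:
\begin{itemize}
\item[(U)] For solutions of \eqref{imp} with all $\tau_n>0$ and $v_n\ge0$, the pair $(x_n,v_n)$ determines $x_{n\pm1}$. If two of them have $x_n=\tilde x_n$ and $v_n<\tilde v_n$, then $x_{n+1}<\tilde x_{n+1}$ and $x_{n-1}>\tilde x_{n-1}$.
\end{itemize}
On the pairs with $\tau>0$ and $v^\pm>0$ we obtain an analytic embedding $(x,v^+)\mapsto(\bar x,v^-)$, which is analytic in $k$ as well. In the coordinate $y=\eps(v^2/2-k^2/8)$ this is our extension of $T_\eps$. An \emph{orbit} is a solution with all $\tau_n>0$ and $v_n>0$.

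Suppose that $W^u$ closes up at $0$. Let $[0,1/k_*)$ be the largest interval in $[0,1/k_1)$ at all points of which it closes up. For $k>k_*$ the function $X_k(\theta)$ is defined for all $\theta\in\RR$. We write $v_k(\theta)$ for the corresponding velocity.

\begin{lemma}\label{order}
Let $k>k_*$.
\begin{itemize}
\item[(a)] Every orbit on $W^u$ lies in $(a,c)$ and goes below $p$. It is decreasing in the heteroclinic case. In the homoclinic case it first decreases and then increases.
\item[(b)] The difference of two orbits on $W^u$ changes sign at most once.
\item[(c)] If $\theta<\theta'$ and $X_k(\theta)=X_k(\theta')$, then $v_k(\theta)<v_k(\theta')$.
\end{itemize}
Moreover $k_*\ge2k_1$.
\end{lemma}

\begin{proof}
By (U), or directly if $\eps=0$, the difference of two distinct orbits changes sign at each of its zeros. Its number of sign changes is therefore locally constant in a family, provided that the signs near $n=\pm\infty$ are locally uniformly constant. By Lemma \ref{local}(a), this holds for $X(\theta+n)-X(\theta'+n)$ on the connected set $\{\theta<\theta',\ 0\le\eps<1/k_*\}$. It also holds for the differences with the constant orbits $a$, $p$, $c$.

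We compute these numbers at $\eps=0$ with the solutions of Lemma \ref{orbits}. Taking $\theta'=\theta+1$, the number for pairs is $0$ in the heteroclinic case and $1$ in the homoclinic case. This gives (b) and the monotonicity in (a). In the homoclinic case, the solution with $x_0=b\le x_1$ must then have minimum $b\in(a,p)$. So in both cases $p$ is crossed, while $a$ and $c$ are not. This gives (a).

For (c), the difference $D_n=X_k(\theta+n)-X_k(\theta'+n)$ is positive for $n\ll0$. If $v_k(\theta)>v_k(\theta')$, then (U) gives $D_{-1}<0<D_1$, against (b). Equality is excluded by (U).

Finally, suppose that $k\le2k_1$. An orbit descends from $c$ to below $p$ with steps smaller than $k$. So it has an entry with $p<x_n<x_{n-1}$ and $\df(x_n)<-k_1$. Then $f(x_n)>f(x_{n-1})$, and $v_n=v^-(x_{n-1},x_n)<k/2-k_1\le0$, which is impossible.
\end{proof}

Locally, we parametrize $W^u$ analytically by $z=x_{-L}\in I$ with $L$ large. Put $\zeta_n=\partial_zx_n$ and $u_n=v_n\zeta_n$. Differentiating \eqref{imp} with \eqref{der} gives
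\begin{equation}\label{jac}
2\big(1+\ddf(x_n)\big)\zeta_n=\frac{u_{n-1}+u_n}{\tau_{n-1}}+\frac{u_n+u_{n+1}}{\tau_n}.
\end{equation}
Two consecutive $\zeta_n$ cannot vanish. By Lemma \ref{order}(b), $\zeta$ changes sign at most once.

\begin{lemma}\label{limit}
The functions $X_k(\theta)$ and $v_k(\theta)$ extend continuously to $k=k_*$. The limit sequences solve \eqref{imp} with $\tau_n>0$ and $v_n\ge0$. There is $\theta_1$ such that $X_k(\theta)\in I'$ for $\theta\ge\theta_1$ and all $k\ge k_*$ close to $k_*$. Moreover, $v_{k_*}$ has a zero.
\end{lemma}

\begin{proof}
Let $k\in(k_*,k_*+1]$. The velocities are bounded, because they are positive and
\begin{equation}\label{sum}
v_n+v_{n+1}=\tau_n+\df(x_{n+1})-\df(x_n).
\end{equation}

\emph{The flight times are bounded below.} The function $k+X_k(\theta+1)-X_k(\theta)$ tends to $k$ as $\theta\to\pm\infty$ and is smaller than $k$ for $\theta\ll0$. So it attains its minimum, say as $\tau_0$ on some orbit. There $\zeta_0=\zeta_1\ne0$, and at least one of $\zeta_{-1}$, $\zeta_2$ does not have the opposite sign. Then \eqref{jac} at $n=0$ or $n=1$ gives $v_0+v_1\le2(1+M)\tau_0$.

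Suppose that $\tau_0\to0$ along a sequence $k\to\bar k\ge k_*$, with $x_0$ and $x_1$ converging. Then $v_0,v_1\to0$. By the definition of $v^+$ and by \eqref{sum}, the limits satisfy
\[
x_0-x_1=\bar k,\qquad f(x_0)=f(x_1),\qquad\df(x_0)=\df(x_1).
\]
In $[a,c]$ this forces $x_1=a$ and $x_0=c$. Since $x_0<x_{-1}<c$ along the sequence, $x_{-1}\to c$ as well. Thus $v_0\to\bar k/2$, a contradiction.

For $\theta\le0$, $X_k(\theta)$ is continuous at $k_*$ by Lemma \ref{local}. By compactness and (U), the continuity propagates to all $\theta$. The limit sequences lie in $[a,c]$ and have the monotonicity of Lemma \ref{order}(a) in the weak sense. By (U), none of them is eventually constant.

\emph{The limit sequences tend to $c'$.} Let $k>k_*$. An arc of $W^u$ meets almost every vertical line transversally, in alternating directions. By Lemma \ref{order}(c), the values of $Y$ at these points are monotone, so their alternating sum is at most $2\sup|Y|$ in modulus. Hence $\int Y\,dX$ is bounded over all arcs, uniformly in $k$. By \eqref{area}, the partial sums of
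\[
\sum_{n\ge0}\big(h(x_n,x_{n+1})-f(c)\big)
\]
are uniformly bounded, and this passes to the limit sequences. A limit sequence converges as $n\to+\infty$ to a critical point $e\in\{a,p,c\}$. Since $h(e,e)=f(e)$, we get $f(e)=f(c)$. In the homoclinic case this means $e=c$. In the heteroclinic case the sequence is non-increasing, so $e=a$.

Therefore every limit sequence has two consecutive entries in $I'$, the second closer to $c'$ than the first. The same is true for nearby $(\theta,k)$, and by monotonicity these sequences then stay in $I'$. Compactness of $[-1,0]$ gives $\theta_1$.

\emph{There is a grazing impact.} Suppose that $v_{k_*}>0$ everywhere. Then, for large $\ell$, the function $\Sigma$ in \eqref{split} is defined and analytic for $k$ near $k_*$. It vanishes for $k>k_*$, hence identically. So $W^u$ closes up at $1/k_*<1/k_1$, against the definition of $k_*$.
\end{proof}

\begin{lemma}\label{graze}
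A limit sequence has at most one index with $v_n=0$. If $v_0=0$, then one of the following holds:
\begin{itemize}
\item[(A)] $x_{-1}>p\ge x_0$ and $f(x_{-1})<f(x_0)$;
\item[(B)] $x_0>p>x_1$ and $f(x_0)>f(x_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $f(t)+t^2/2$ is convex, which gives
\[
\tau v^-\ge k\big(k/2+\delta+\df(\bar x)\big),\qquad\tau v^+\ge k\big(k/2+\delta-\df(x)\big).
\]
Let $v_0=0$. If $x_0\le p$, then $\df(x_0)\ge0$ and the first inequality gives $x_0<x_{-1}$. The equation $v^-(x_{-1},x_0)=0$ gives $f(x_{-1})<f(x_0)$. Hence $x_{-1}>p$, which is (A).

If $x_0>p$, then $\df(x_0)\le0$ and the second inequality gives $x_1<x_0$. The equation $v^+(x_0,x_1)=0$ gives $f(x_1)<f(x_0)$. Hence $x_1<p$, which is (B).

There is at most one index $q$ with $x_q>p\ge x_{q+1}$. Grazing is possible only at $q+1$, if $f(x_q)<f(x_{q+1})$, or at $q$, if the opposite inequality holds.
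\end{proof}

Take $k_j\downarrow k_*$, and let $\theta_j$ be a minimum point of $v_{k_j}$. These points exist and are bounded for large $j$, since $\inf v_{k_j}\to0$ while $v_{k_j}\ge k_1/4$ outside a fixed interval. We may assume that $\theta_j\to\theta_*$. Write $x^j_n=X_{k_j}(\theta_j+n)$ and $x_n^*=X_{k_*}(\theta_*+n)$, and similarly for the velocities. Then $v_0^*=0$, and $v_n^*>0$ for $n\ne0$.

We now describe each flight by its parabola $E-(t-s)^2/2$. The parabola through $(x,f(x))$ with relative velocity $v$ has
\[
(s,E)=\Pi(x,v)=\Big(x+\df(x)+v,\ f(x)+\tfrac12(\df(x)+v)^2\Big).
\]
Direct computation gives $\Pi^*(ds\wedge dE)=v\,dx\wedge dv$ and, along solutions,
\begin{equation}\label{flight}
(s_n,E_n):=\Pi(x_n,v_n)=\Pi(x_{n+1},-v_{n+1})+(k,0).
\end{equation}

Fix $L$ so large that $x^*_{-L},x^*_{-L+1}\in I$ and $\theta_*+L>\theta_1$. No grazing occurs before index $0$. So, for $(z,k)$ near $(x^*_{-L},k_*)$, the unstable solution with $x_{-L}=z$ is defined and analytic up to $(x_{-1},v_{-1})$. Likewise the stable solution with $x_L=z'$ is analytic in $(z',k)$ back to $(x_1,v_1)$. The parabolas arriving at and leaving impact $0$ thus form analytic families
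\[
\Gamma^-(z,k)=\Pi(x_{-1},v_{-1})-(k,0),\qquad\Gamma^+(z',k)=\Pi(x_1,-v_1)+(k,0).
\]
Since $v_1^*>0$, the curves $\Gamma^+(\cdot,k)$ are immersed. The next lemma is the place where we use that $p$ is the only critical point in $(a,c)$ in an essential way: the impacts climb until the grazing occurs.

\begin{lemma}\label{trans}
The Jacobian of $\Gamma^-$ at $(x^*_{-L},k_*)$ is positive.
\end{lemma}

\begin{proof}
We work on the orbit $x^j$. Let $J_n$ be the Jacobian of $\Pi(x_n,v_n)$ with respect to $(z,k)$. The form $v\,dx\wedge dv$ is even in $v$, so $J_n$ is also the Jacobian of $\Pi(x_n,-v_n)$. In particular $J_0$ is the Jacobian of $\Gamma^-$. By \eqref{flight}, $J_{n+1}=J_n+\partial_zE_n$.

Put $d_n=f(x_{n+1})-f(x_n)$. Then
\[
E_n=\frac{f(x_n)+f(x_{n+1})}2+\frac{\tau_n^2}8+\frac{d_n^2}{2\tau_n^2},\qquad
\partial_zE_n=\frac{u_{n+1}-u_n}2+\frac{d_n}{\tau_n^2}(u_n+u_{n+1}).
\]
By Lemma \ref{local}(a), $J_n$ and $u_n$ tend to $0$ as $n\to-\infty$. Summing, we get
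\begin{equation}\label{J}
J_0=\frac{u_0}2+\sum_{n<0}\frac{d_n}{\tau_n^2}(u_n+u_{n+1}).
\end{equation}

For large $j$ we have $d_n>0$ for all $n<0$. Indeed, by Lemmas \ref{graze} and \ref{order}(a), the orbit decreases up to index $0$. In case (B) it does so inside $(p,c)$. In case (A) it lies in $(p,c)$ up to index $-1$, and $d_{-1}>0$.

We also have $u_n\ge0$ for $n\le0$. Since $\theta_j$ minimizes $v_{k_j}$, Lemma \ref{order}(c) gives $X_{k_j}(\theta)\ne X_{k_j}(\theta_j)$ for all $\theta<\theta_j$. Letting $\theta\to-\infty$, we see that $X_{k_j}(\theta)>X_{k_j}(\theta_j)$ for these $\theta$. So the difference $X_{k_j}(\theta+n)-x_n^j$ is positive for $n\ll0$ and for $n=0$. By Lemma \ref{order}(b) it is non-negative for all $n\le0$. Dividing by its value at $n=-L$ and letting $\theta\uparrow\theta_j$ gives $\zeta_n\ge0$.

As $\zeta_{-L}=1$, \eqref{J} yields $J_0\ge d_{-L}v_{-L}/\tau_{-L}^2$. The right-hand side has a positive limit as $j\to\infty$.
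\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We use $\xi=x+\df(x)$ in place of $x$ and define $U$ by $U(\xi)=f(x)+\df(x)^2/2$. Then $U'(\xi)=\df(x)$ and $U''=\ddf/(1+\ddf)<1$, and
\[
\Pi(\xi,v)=\big(\xi+v,\ U(\xi)+vU'(\xi)+v^2/2\big).
\]
Since $U''<1$, this point lies on the graph $E=U(s)$ if and only if $v=0$. Let $\xi_*$ correspond to $x_0^*$.

By Lemma \ref{trans}, $\Gamma^-$ is locally invertible near $\Pi(\xi_*,0)$. Let $K(s,E)$ be the $k$-component of the inverse. The arcs $\Gamma^+(\cdot,k)$ are given near the same point by an analytic equation $G(s,E,k)=0$ with $(G_s,G_E)\ne0$. The function
\[
\Phi(\xi,v)=G\big(\Pi(\xi,v),\,K(\Pi(\xi,-v))\big)
\]
is analytic in a disc around $(\xi_*,0)$.

For large $j$, the map $(z,k)\mapsto(x_0,v_0)$ is a local diffeomorphism near $(x^j_{-L},k_j)$, because $\Pi(x_0,-v_0)=\Gamma^-(z,k)$. The corresponding orbits have $k>k_*$, so they lie on the local stable curve from index $L$ on. Hence $\Phi$ vanishes on an open set, and so $\Phi\equiv0$, also for $v\le0$.

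Let $D=\partial_s+U'(\xi)\partial_E$. On $v=0$ the equations $\Phi_\xi=\Phi_v=0$ read
\[
DG+G_k\,DK=0,\qquad DG-G_k\,DK=0 .
\]
Therefore
\begin{equation}\label{first}
DG=0,\qquad G_k\,DK=0\qquad\text{on }v=0 .
\end{equation}
In particular $G_E\ne0$ at the base point.

At $\theta_j$ we have $\partial_zv_0=0$, hence $\partial_zx_0\ne0$, while $K(\Pi(\xi,-v))$ is constant along the separatrix. So $\partial_\xi K(\Pi(\xi,-v))=0$ there. In the limit, $DK=0$ at the base point. At that point we also have $\Pi_\xi=\Pi_v$ and $\Pi_{vv}-\Pi_{\xi\xi}=(0,1-U'')$. The second derivatives of $G$ and $K$ thus cancel in $\Phi_{vv}-\Phi_{\xi\xi}$, and we obtain
\[
0=\Phi_{vv}-\Phi_{\xi\xi}=(1-U'')(G_E+G_kK_E).
\]
It follows that $G_k\ne0$. By \eqref{first}, $DK=0$ on $v=0$ near $\xi_*$, so $K=k_*$ on an arc of the graph of $U$. The regular level curve $\{K=k_*\}$ is $\Gamma^-(\cdot,k_*)$, which therefore coincides locally with that graph. In other words, $v_{k_*}$ vanishes on a neighbourhood of $\theta_*$.

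The zeros of $v_{k_*}$ are those of $E-U(s)$ evaluated on the incoming parabola. Near any zero, the earlier impacts are not grazing by Lemma \ref{graze}, so this is an analytic function of the local parameter $z$. Hence the interior of the zero set is closed. It is also open and non-empty, so it equals $\RR$. This contradicts $v_{k_*}(\theta)>0$ for $\theta\ll0$.
\end{proof}

\section{Accelerating orbits and chaotic dynamics}\label{s5}

The map $S$ is an exact symplectic diffeomorphism with uniform twist. We use two classical results of Birkhoff for it (see \cite{mather84,mather91,mp}). Every invariant curve is the graph of a Lipschitz function. If there are no invariant curves, then for every $R>0$ there are an orbit segment from $\{\tau>R\}$ to $\{\tau<-R\}$ and one from $\{\tau<-R\}$ to $\{\tau>R\}$.

\begin{proof}[Proof of Theorem \ref{thB}]
(i)$\Rightarrow$(ii). By Birkhoff's theorem, \eqref{rec} with $\eps=0$ has a solution $(\phi_0,\dots,\phi_L)$ with first step larger than $3$ and last step smaller than $-3$. By continuity, for every large integer $k$ there is a solution $\phi^k$ for $\eps=1/k$ with the same properties and with uniformly bounded steps. There are also such solutions with the two signs exchanged. Let $L_0$ bound the lengths of both kinds, and put $\lambda=1/(2L_0^2)$.

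Given $(w_n)$, choose $(r_n)$ with $r_{n+1}-r_n=2w_n$. Then
\[
|r_{n+i}-r_n-2w_ni|\le1\qquad\text{for }|i|\le L_0 .
\]
Fix $n$ and write $2w_n=k+\alpha$ with $k\in\ZZ$ and $0\le\alpha<1$. Let $i_0$ maximize $\phi^k_i-\alpha i$. The maximum exceeds the values at $i=0$ and $i=L$ by more than $2$. Define
\[
\psi^n_{n+i-i_0}=\phi^k_i+k(i-i_0)+l,\qquad0\le i\le L,
\]
where $l\in\ZZ$ is such that $r_n-2<\psi_n^n\le r_n-1$. This is a finite sequence of impact times. It satisfies $\psi^n\le r$ on its domain and $\psi^n<r-2$ at its two ends.

Hence $\underline t_n=\max_{n'}\psi^{n'}_n$ lies in $(r_n-2,r_n]$, and the maximum is attained at an interior index of some $\psi^{n'}$. Consider
\[
\mathcal E=v^+(t_n,t_{n+1})-v^-(t_{n-1},t_n)
\]
with parameter $k=0$, so that $\mathcal E=0$ is \eqref{tennis}. By \eqref{der}, $\mathcal E$ is increasing in $t_{n\pm1}$ when the flight times are large, as they all are if $W$ is large. So $\underline t$ is a subsolution.

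In the same way, the second kind of segment gives a supersolution $\overline t$ with $r_n\le\overline t_n<r_n+2$. By Lemma \ref{perron} there is a bouncing motion with $|t_n-r_n|\le2$. Then \eqref{tennis} gives $|v_n-w_n|\le2+2\|\df\|$.

(ii)$\Rightarrow$(iii). Take $w_n=W+\lambda|n|$.

(iii)$\Rightarrow$(i). Suppose that $S$ has an invariant curve. Its integer vertical translates are invariant too, so $\tau$ has uniformly bounded oscillation along the orbits of $S$. Fix $L$. By \eqref{rec}, a motion with large $v_n$ follows an orbit of $S$ closely for $L$ steps. So there are $V_L$ and a constant $B$ independent of $L$ such that $v_n\ge V_L$ implies $v_{n+L}\le v_n+B$. By \eqref{tennis}, we always have $v_{n+1}\le v_n+4\|\df\|$. Hence
\[
v_{n+L}\le\max\big(v_n+B,\ V_L+4L\|\df\|\big),
\]
and $\limsup v_n/n\le B/L$. Since $L$ is arbitrary, (iii) fails.

\emph{Entropy.} Assume (ii). Let $C_0=2+2\|\df\|$, and let $P\ge3C_0/\lambda$ be an integer. For $k\ge2W$, choose each $w_{jP}$ freely in $\{k/2,\,k/2+3C_0\}$ and interpolate linearly. Different choices give motions whose velocities differ by at least $C_0$ at some time $jP$. So the compact set of complete orbits contained in $\{|v-k/2|\le4C_0\}$ has entropy at least $(\log2)/P$.

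\emph{Condition \eqref{maro} implies (i).} This is Mather's argument \cite{mather84}. An invariant curve of $S$ induces an increasing bi-Lipschitz map $\varphi$ with
\[
\varphi(x)+\varphi^{-1}(x)=2x+4\df(x).
\]
Let $\Lambda\ge1$ be the larger of the Lipschitz constants of $\varphi$ and $\varphi^{-1}$. Both derivatives lie in $[1/\Lambda,\Lambda]$ almost everywhere, so $2+4m\ge2/\Lambda$ and $2+4M\ge\Lambda+1/\Lambda$. Eliminating $\Lambda$ gives $m\ge M-\sqrt{M^2+M}$, which is the negation of \eqref{maro}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
If $m<-1/2$, we apply Theorem \ref{thB}. Otherwise, by Propositions \ref{main} and \ref{dich}, $T_{1/k}$ has a compact invariant set of positive entropy for every large $k$, and these sets lie in a fixed bounded region. For integer $k$, the sequences $t_n=x_n+nk$ are bouncing motions with $v_n=k/2+O(1)$. The projection to the cylinder is boundedly finite-to-one on each of these sets, so it preserves the entropy.
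\end{proof}

\begin{remark}
By Katok's theorem \cite{katok}, positive entropy of a $C^2$ surface diffeomorphism gives a transversal homoclinic point. So, for non-constant analytic $f$, the map $\Psi$ has no non-constant analytic first integral on any half cylinder $\{v>v_*\}$; see \cite{moser}. Transversal homoclinic points persist under $C^2$-small changes of $f$. Hence the entropy is also positive for an open and dense set of $f$ in $C^r(\TT)$, for every $2\le r\le\infty$.
\end{remark}

\section{Conclusions}\label{s6}

For an analytic racket, chaos is present as soon as the racket moves. For a $C^2$ racket, linear acceleration is decided exactly by the invariant curves of the standard map $S$.

Two questions remain open. The first is whether Theorem \ref{thA} holds for every non-constant smooth $f$. Our proof uses analyticity in an essential way, to pass from integer to real $k$ and at the grazing impact, and it gives no lower bound on the entropy. The second concerns the case in which $S$ has an invariant curve. Theorem \ref{thB} then gives $v_n=o(n)$ for all motions, but it does not decide whether the velocity can grow more slowly.

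\end{document}
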